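# Extracting $B\to K^*$ Form Factors from Data with Arbitrary Charm Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which $B\to K^*$ form factors are compatible with binned $B\to K^*\ell^+\ell^-$ data when nothing is assumed about the non-local hadronic contributions. The answer is a one-parameter family of $3\times3$ matrix inequalities in each bin. We give conditions under which these bounds, combined over $q^2$, close on both form factor ratios and, given $C_{10}$, on the normalization. This removes the low recoil expansion from the extraction. Published LHCb data already give two-sided bounds on the transverse form factors.

**Introduction.** Tests of the Standard Model (SM) in $B\to K^*\mu^+\mu^-$ need two kinds of hadronic input. The local form factors come from light cone sum rules (LCSR) [1], lattice QCD [2] and dispersive fits [3]. The non-local matrix elements, or charm loops, are less well known, and their role in the present tensions [4] is disputed [5,6]. Form factors taken from the decay itself are therefore most useful if they do not depend on the charm loops.

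Hambrock and Hiller [7] extracted two form factor ratios from $F_L$ and $A_T^{(2)}$, and the method was refined in [8]. It requires the three $K^*$ polarizations to share one effective coupling, as predicted by the operator product expansion (OPE) at low recoil [9]. Later analyses relax this assumption, but they model the non-local terms and use form factors from theory [6,10,11].

The closest earlier work is by Das, Mandal and Sinha [12–14]. They used the absence of charm loops in the $C_{10}$ term to relate observables to form factors, and we start from the same amplitude. Their equations hold at fixed $q^2$, so that binning has to be covered by an estimated systematic error [14]. They also have a flat direction at each $q^2$, shown below.

This letter contains three results, which to our knowledge are new:

1. A necessary and sufficient condition on the form factors, valid for any bin and any non-local amplitude.
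2. A proof that unbinned data generically fix the form factors at any finite order of the series expansion.
3. A proof that three bins at large recoil suffice at lowest order, for amplitudes close to the expected pattern. The error is quadratic in the bin width and linear in the experimental uncertainty.

**$B\to K^*\ell^+\ell^-$ at arbitrary recoil.** We work at lowest order in QED, with a narrow $K^*$, real $C_{10}$, and no scalar or tensor operators. The transversity amplitudes are [13]

$$A_i^{L,R}=\sigma_i\,\frac{v_i\pm a_i}{\sqrt2},\qquad a_i=-\sqrt2\,C_{10}f_i,\tag{1}$$

for $i=0,\parallel,\perp$, with $\sigma_\perp=1$ and $\sigma_{0,\parallel}=-1$. The real functions $f_i$ are those of [7]:

$$f_\perp=\mathcal N\frac{\sqrt{2\hat s\hat\lambda}}{1+\hat m}V,\qquad f_\parallel=\mathcal N\sqrt{2\hat s}\,(1+\hat m)A_1,$$

$$f_0=\mathcal N\,\frac{(1-\hat s-\hat m^2)(1+\hat m)^2A_1-\hat\lambda A_2}{2\hat m(1+\hat m)}.\tag{2}$$

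Here $\hat s=q^2/m_B^2$, $\hat m=m_{K^*}/m_B$, $\hat\lambda=(1+\hat m^2-\hat s)^2-4\hat m^2$, and

$$\mathcal N^2=\frac{G_F^2\alpha_e^2|V_{tb}V_{ts}^*|^2m_B^3\sqrt{\hat\lambda}}{3\cdot2^{10}\pi^5}.$$

The photon couples only to the lepton vector current. Hence $C_7^{(\prime)}$, $C_9^{(\prime)}$, the tensor form factors and all non-local terms sit in the $v_i(q^2)$, which we treat as arbitrary complex functions. A real $C_{10}'$ would replace $C_{10}$ by $C_{10}+C_{10}'$ in $a_\perp$ and by $C_{10}-C_{10}'$ in $a_{0,\parallel}$.

As in the symmetry analyses [15], we collect the angular coefficients in a Gram matrix. With the $I_k$ of Eq. (14) of [13], define the Hermitian matrix

$$M=\begin{pmatrix}-I_{2}^c&\sqrt2I_4+\frac{i}{\sqrt2}I_7&-\sqrt2I_8+\frac{i}{\sqrt2}I_5\\ \cdot&2I_2^s-I_3&I_9+\frac i2I_6^s\\ \cdot&\cdot&2I_2^s+I_3\end{pmatrix}.\tag{3}$$

We take massless leptons. The mass is restored exactly by dividing $I_{5,6,7}$ by $\beta=\sqrt{1-4m_\ell^2/q^2}$, and the other entries by $\beta^2$, before binning.

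Let $\mathbf v=(v_0,v_\parallel,iv_\perp)^T$ and $\mathbf a=(a_0,a_\parallel,ia_\perp)^T$. Inserting Eq. (1) gives $M=G+iB$ with

$$G=\mathrm{Re}\langle\mathbf v\mathbf v^\dagger\rangle+\Phi,\qquad B=\mathrm{Im}\langle\mathbf v\mathbf a^\dagger+\mathbf a\mathbf v^\dagger\rangle,\tag{4}$$

$$\Phi=\mathrm{Re}\langle\mathbf a\mathbf a^\dagger\rangle=\begin{pmatrix}\langle a_0^2\rangle&\langle a_0a_\parallel\rangle&0\\ \langle a_0a_\parallel\rangle&\langle a_\parallel^2\rangle&0\\0&0&\langle a_\perp^2\rangle\end{pmatrix}.\tag{5}$$

Brackets denote a bin average and are dropped for unbinned data. The real matrices $G$ and $B$ are measured, and $\Phi$ contains the form factors.

A single $q^2$ cannot determine $\Phi$. For real amplitudes write $(v_i,a_i)=m_i(\sin\gamma_i,\cos\gamma_i)$. Then $M$ depends only on the $m_i$ and on $\gamma_{0,\parallel}+\gamma_\perp$, so it is invariant under

$$\gamma_{0,\parallel}\to\gamma_{0,\parallel}-\vartheta,\qquad\gamma_\perp\to\gamma_\perp+\vartheta.\tag{6}$$

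At low recoil $\gamma_i\simeq\pi/4$. A small $\vartheta$ then changes $\ln(f_\perp/f_\parallel)$ by $-2\vartheta$ and $v_\perp/a_\perp-v_\parallel/a_\parallel$ by $4\vartheta$. A difference of one unit between the effective $C_9$ of the two polarizations thus shifts the extracted $V/A_1$ by about 12%, while every null test of the OPE remains satisfied.

**Allowed form factors.** We write $X\succeq0$ for a positive semidefinite matrix.

*Theorem 1. Fix a bin, the data $G+iB$, and real square-integrable $a_i(q^2)$. Square-integrable amplitudes $v_i(q^2)$ that reproduce the data exist if and only if*

$$N_\tau\equiv G+i\tau B-(1-\tau^2)\,\Phi\;\succeq\;0\quad\text{for all }\tau\ge0.\tag{7}$$

Values $\tau<1$ bound the form factors from above, and values $\tau>1$ bound them from below.

Necessity follows from Eq. (4), which gives for every $w\in\mathbb C^3$

$$2\,w^\dagger N_\tau w=\big\langle|w^\dagger(\mathbf v+\tau\mathbf a)|^2+|w^T(\mathbf v-\tau\mathbf a)|^2\big\rangle.\tag{8}$$

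For sufficiency, note that $H\equiv G-\Phi=N_0\succeq0$. Regard the complex functions on the bin as a real Hilbert space with product $(x,y)=\mathrm{Re}\langle xy^*\rangle$. The functions $i\mathbf a_k$ have Gram matrix $\Phi$. Equation (4) asks for functions $\mathbf v_j$ with Gram matrix $H$ whose overlaps $C_{jk}=(\mathbf v_j,i\mathbf a_k)$ obey $C-C^T=B$.

Let $\mathcal C$ be the compact convex set of real matrices $C$ with

$$\begin{pmatrix}H&C\\C^T&\Phi\end{pmatrix}\succeq0.\tag{9}$$

Every $C\in\mathcal C$ can be realized. Indeed, the matrix (9) is the Gram matrix of six vectors in $\mathbb R^6$. Sending the last three to the $i\mathbf a_k$ is an isometry of their span. It extends to $\mathbb R^6$ because the function space has infinite dimension, and the images of the first three vectors are the required $\mathbf v_j$.

It remains to show that $B=C-C^T$ for some $C\in\mathcal C$. In three dimensions, every linear functional on antisymmetric matrices has the form $B\mapsto x^TBy$ with real vectors $x,y$. By the separation theorem for convex sets, it suffices to find for each pair $x,y$ a $C\in\mathcal C$ with $x^TBy\le x^T(C-C^T)y$.

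The functional is unchanged by $SL(2,\mathbb R)$ transformations of the pair. Two semidefinite forms can be diagonalized together, so we may assume $x^THy=x^T\Phi y=0$. Write $H_x=x^THx$, and similarly for $H_y,\Phi_x,\Phi_y$. For $w=\mu x+iy/\mu$, Eq. (7) reads

$$2\,x^TBy\le\frac{\mu^2}{\tau}H_x+\frac{\tau}{\mu^2}\Phi_y+\frac{1}{\tau\mu^2}H_y+\tau\mu^2\,\Phi_x.$$

The positive numbers $\mu^2/\tau$ and $\tau\mu^2$ vary independently. Taking the infimum gives

$$x^TBy\le\sqrt{H_x\Phi_y}+\sqrt{H_y\Phi_x}.\tag{10}$$

The right-hand side equals $x^T(C-C^T)y$ for

$$C=\frac{Hx\,(\Phi y)^T}{\sqrt{H_x\Phi_y}}-\frac{Hy\,(\Phi x)^T}{\sqrt{H_y\Phi_x}},$$

where a term with vanishing denominator is omitted. By the two orthogonality conditions, $C=H^{1/2}U\Phi^{1/2}$ with $U$ a partial isometry. Hence $C\in\mathcal C$, which proves the theorem. ∎

Equation (7) is linear in the data, so it also holds for CP averages. Since $\mathbf v$ can be chosen separately in disjoint bins, imposing Eq. (7) in each bin uses all the information in these observables. Any stronger bound requires an assumption about $\mathbf v$.

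Two special cases are useful. First, suppose the $(0,\parallel)$ block of $G$ is found to be singular, as the OPE predicts for narrow bins. Then $N_0\succeq0$ forces $f_0/f_\parallel=G_{0\parallel}/G_{\parallel\parallel}$. Low recoil data can therefore validate this ratio of [7], although by Eq. (6) they cannot validate $f_\perp/f_\parallel$ point by point.

Second, take $w=(0,1,\pm i)^T$. Let $\Gamma_T=4\langle I_2^s\rangle$ be the transverse rate, $\Phi_T=\langle a_\parallel^2+a_\perp^2\rangle$, and $P_2=\langle I_6^s\rangle/(8\langle I_2^s\rangle)$. Then $\Gamma_T(1-2\tau|P_2|)\ge(1-\tau^2)\Phi_T$ for all $\tau\ge0$, that is,

$$\frac{1-\sqrt{1-4P_2^2}}{2}\;\le\;\frac{\Phi_T}{\Gamma_T}\;\le\;\frac{1+\sqrt{1-4P_2^2}}{2}.\tag{11}$$

The sensitivity of $P_2$ to $C_{10}$ at very low $q^2$ is known [16]. Equation (11) holds in every bin.

**Closing the bounds.** Some information on the $q^2$-shape of the form factors is unavoidable, because Eq. (6) can be applied at each $q^2$ separately. As in [7], we use the series expansion (SE). Each $f_i$ is then a known function, non-zero inside the physical range, times a polynomial in the conformal variable $z(q^2)$. No ansatz is made for $\mathbf v$.

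At fixed $q^2$ the true form factors saturate Eq. (7) for every $\tau$, since both terms in Eq. (8) vanish for

$$w_\tau=(\mathbf v+\tau\mathbf a)^*\times(\mathbf v-\tau\mathbf a).\tag{12}$$

Trial form factors $a_i'=\xi_ia_i$, with matrix $\Phi'$, can therefore describe the same data only if

$$D\equiv(1-\tau^2)\,w_\tau^\dagger(\Phi'-\Phi)\,w_\tau\le0.\tag{13}$$

Let $c_i=v_i/a_i$. Then $w_\tau^\dagger\Phi'w_\tau=4(a_0a_\parallel a_\perp)^2Q$, where $Q$ is a polynomial in $\xi_i$, $c_i$ and $c_i^*$. For real $c_i$,

$$Q=\big[(\tau^2-c_\parallel c_\perp)\xi_0+(c_0c_\perp-\tau^2)\xi_\parallel\big]^2+\tau^2(c_0-c_\parallel)^2\xi_\perp^2.\tag{14}$$

*Theorem 2. Let each form factor have $n$ terms in the SE. Choose $8n-4$ distinct points inside the physical range at which all $a_i\neq0$. For all complex values of the $v_i$ at these points, outside a set of measure zero, the unbinned data there determine the three functions $a_i$ up to signs.*

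To prove this, note that $w=w_1$ is a null vector of $M$. For any allowed $\Phi'$, the function $w^\dagger N_\tau w$ is non-negative and vanishes at $\tau=1$. Its derivative must vanish there too, so

$$2\,w^\dagger\Phi'w=w^\dagger Gw.\tag{15}$$

Each of the four entries of $\Phi'$ is a known function times a polynomial of degree at most $2n-2$. Equation (15) thus gives $8n-4$ linear equations for $8n-4$ coefficients. Their determinant is a polynomial in the real and imaginary parts of the $v_i$, and it suffices to show that it is not identically zero.

For real $c_i$, Eq. (14) shows that the four entries enter with weights $p_0^2,\,2p_0p_\parallel,\,p_\parallel^2,\,p_\perp^2$, up to fixed non-zero factors. Here $p=(1-c_\parallel c_\perp,\ c_0c_\perp-1,\ c_0-c_\parallel)$. As $c$ varies, $p$ covers an open subset of $\mathbb R^3$, so the weights span $\mathbb R^4$.

The determinant is linear in the weights at each point. If it vanished for all $c$, it would therefore vanish for arbitrary weights. But weights that read off each entry at $2n-1$ of the points give a non-zero product of Vandermonde determinants. ∎

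Real data have errors and finite bins, so we also need stability. Call real values of the $c_i$ at three points a *crossing pattern* if $c_0>c_\parallel$ at all three and

$$\begin{aligned}&c_\parallel,c_\perp<0,\quad c_\parallel c_\perp>1&&\text{at }q_1^2,\\&c_\perp=0&&\text{at }q_2^2,\\&c_\parallel,c_\perp>0&&\text{at }q_3^2.\end{aligned}\tag{16}$$

This is the behavior expected at large recoil, where at leading order

$$c_{\parallel,\perp}\simeq\frac{C_9+2m_bm_BC_7/q^2}{|C_{10}|},\qquad c_0\simeq\frac{C_9+2m_bC_7/m_B}{|C_{10}|}.$$

For SM values of $C_{7,10}$ and $3\le C_9\le4.3$, one may take $q_1^2=1\,\mathrm{GeV}^2$ and $q_3^2=7\,\mathrm{GeV}^2$, with $q_2^2$ the zero of the forward-backward asymmetry.

*Theorem 3. Every crossing pattern has a neighborhood in $\mathbb C^9$ with the following property. Let the true amplitudes be Lipschitz near the three points, with $a_i\ne0$ and with the $c_i(q_j^2)$ in this neighborhood. Let $M$ be known to accuracy $\epsilon$ in bins of width $h$ around these points. Suppose that*

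$$a_i'=\xi_i\,[1+\eta_i(q^2)]\,a_i,\qquad\xi_i\ge0,\quad|\eta_i|\le\eta,$$

*with constant $\xi_i$, satisfies Eq. (7) in the three bins. Then, for small $h$, $\epsilon$ and $\eta$,*

$$|\xi_i-1|\le K\,(h^2+\epsilon+\eta),\tag{17}$$

*where $K$ depends only on the true amplitudes.*

In the lowest order SE used in [7], the $\xi_i$ are the ratios of fitted to true coefficients, and $\eta$ is the truncation error. The vector amplitudes that accompany the trial form factors remain arbitrary.

We first prove stability for the real pattern itself. Up to positive factors, Eqs. (13) and (14) give

$$\begin{aligned}D_1&=\theta(1-\xi_\parallel^2)+(1-\theta)(1-\xi_\perp^2)&&(q_1^2;\ \tau^2=c_\parallel c_\perp),\\D_2&=\xi_\perp^2-1+\frac{(\xi_0-\xi_\parallel)^2}{4(c_0-c_\parallel)^2}&&(q_2^2;\ \tau=\tfrac12),\\D_{3,4}&=\big[\xi_\parallel+t\,(\xi_0-\xi_\parallel)\big]^2-1&&(q_1^2,q_3^2;\ \tau=0).\end{aligned}$$

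Here $\theta=c_\perp/(c_\parallel+c_\perp)$ lies in $(0,1)$. The number $t=c_\parallel/(c_\parallel-c_0)$ is positive at $q_1^2$ and negative at $q_3^2$. Put $\delta=\max(0,D_1,\dots,D_4)$.

Because $t$ takes both signs, $\xi_\parallel$ is a convex combination of the brackets in $D_3$ and $D_4$. Hence $\xi_\parallel^2\le1+\delta$. From $D_2$ we have $\xi_\perp^2\le1+\delta$. Then $D_1\le\delta$ gives

$$\xi_\parallel^2\ge1-\frac{2\delta}{\theta},\qquad\xi_\perp^2\ge1-\frac{2\delta}{1-\theta}.$$

Returning to $D_{3,4}$, we find that $t(\xi_0-\xi_\parallel)$ is at most a constant times $\delta$ for both signs of $t$. Altogether, with $\|\xi-1\|=\max_i|\xi_i-1|$,

$$\|\xi-1\|\le K_0\,\delta.\tag{18}$$

Now let the $c_i$ be complex, keeping the values of $\tau$ and the normalization of the $D_k$ fixed. The diagonal of $N_0\succeq0$ confines $\xi$ to a fixed bounded set. Each $D_k$ is quadratic in $\xi$, vanishes at $\xi=(1,1,1)$, and has coefficients continuous in $c$. In a small enough neighborhood it therefore changes by at most $\|\xi-1\|/(2K_0)$. Equation (18) then holds with $2K_0$ in place of $K_0$.

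Finally, apply Eq. (7) in each bin with $w_\tau$ evaluated at $q_j^2$. For the true amplitudes, the right-hand side of Eq. (8) is $O(h^2)$, because it averages squares of Lipschitz functions that vanish at $q_j^2$. The data errors contribute $O(\epsilon)$ and the shape errors $O(\eta)$. Replacing the bin average of $\Phi'-\Phi$ by its value at $q_j^2$ costs $O(h\|\xi-1\|)$. Thus

$$\delta\le K_1\big(h^2+\epsilon+\eta+h\|\xi-1\|\big).$$

For $4K_0K_1h\le1$ the last term can be absorbed, and Eq. (17) follows. ∎

We have not quantified the size of the neighborhood. It affects only the guarantee that the bounds close, since Eq. (7) is valid for all amplitudes.

**Data and results.** We illustrate the method with Eq. (11) and the LHCb measurements [17,18]. Define

$$\mathcal F^2=\frac12\left[(1+\hat m)^2A_1^2+\frac{\hat\lambda\,V^2}{(1+\hat m)^2}\right],$$

so that $\Phi_T=8C_{10}^2\langle\mathcal N^2\hat s\,\mathcal F^2\rangle$. We take $C_{10}=-4.2$, $|V_{tb}V_{ts}^*|=0.0411$, $\alpha_e=1/133$, $m_B=5.280$ GeV, $m_{K^*}=0.896$ GeV and a $B$ lifetime of 1.517 ps.

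The axial part of the transverse branching fraction is then $6.62\times10^{-7}\,\mathrm{GeV}^{-2}\,\langle u\mathcal F^2\rangle$, with $u=\hat s\sqrt{\hat\lambda}$. Comparing it with $(1-F_L)\,d\mathcal B/dq^2$ bounds $\bar{\mathcal F}=(\langle u\mathcal F^2\rangle/\langle u\rangle)^{1/2}$ in each bin. No form factor shape enters Table I.

| $q^2$ [GeV$^2$] | $F_L$ | $P_2$ | $d\mathcal B/dq^2$ | $\langle u\rangle$ | $\bar{\mathcal F}\ge$ | $\bar{\mathcal F}\le$ |
|---|---|---|---|---|---|---|
| [1.1, 2.5] | 0.655(49) | −0.443(104) | 0.326(40) | 0.058 | $0.28^{+0.11}_{-0.09}$ | $0.46^{+0.06}_{-0.09}$ |
| [2.5, 4] | 0.756(52) | −0.191(124) | 0.334(40) | 0.098 | 0.07(5) | 0.35(4) |
| [4, 6] | 0.684(38) | 0.105(69) | 0.354(37) | 0.139 | 0.04(2) | 0.35(3) |
| [6, 8] | 0.645(32) | 0.207(50) | 0.429(41) | 0.175 | 0.08(2) | 0.35(2) |
| [11, 12.5] | 0.461(33) | 0.411(34) | 0.487(47) | 0.212 | 0.20(3) | 0.38(2) |
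| [15, 17] | 0.352(28) | 0.396(22) | 0.534(52) | 0.173 | 0.24(2) | 0.49(3) |

*Table I. Data [17,18] and bounds from Eq. (11). Branching fractions are in units of $10^{-7}\,\mathrm{GeV}^{-2}$. Errors are experimental and propagated without correlations, and the muon mass is neglected. The bounds scale as $1/|C_{10}V_{tb}V_{ts}^*|$.*

The table shows the mechanism behind Theorem 3. The first bin supplies a lower bound of 0.28, and the bins near the zero crossing supply an upper bound of 0.35. For comparison, the LCSR values $V(0)=0.34(4)$ and $A_1(0)=0.27(3)$ [1] give $\mathcal F(0)\simeq0.30$.

To combine bins we use the simplified SE of [7], in which $V$ and $A_1$ are single poles at 5.42 and 5.83 GeV. In the bin [4, 6] GeV$^2$, where $A_T^{(2)}=0.09\pm0.24$ [17], the diagonal of $N_0\succeq0$ gives

$$V(0)\le0.45\pm0.06,\qquad A_1(0)\le0.24\pm0.04.\tag{19}$$

The second bound already reaches the LCSR range. The first bin adds

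$$\big[0.77\,A_1(0)^2+0.34\,V(0)^2\big]^{1/2}\ge0.28^{+0.11}_{-0.09}.\tag{20}$$

At central values, Eqs. (19) and (20) imply $1.3\lesssim V(0)/A_1(0)\lesssim4$. This is not a confidence interval: both limits disappear if the right-hand side of Eq. (20) drops by one standard deviation. These three inequalities therefore do not yet determine the ratio as precisely as theory or the OPE-based fits do.

We have not performed a full fit, nor used the larger data set [4]. Such a fit should impose Eq. (7) as a constraint in the likelihood, because measured central values need not satisfy $M\succeq0$.

**Conclusions.** The extraction of $B\to K^*$ form factors from rare decay data does not need the OPE, the Isgur-Wise relations, or a model of the $q^2$-dependence of the charm loops. Equation (7) is the complete constraint that the binned angular distribution places on them. Under the conditions of Theorems 2 and 3, it fixes both ratios considered in [7]. Given $C_{10}$, it also fixes the normalization, which was an input there.

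The remaining hadronic assumption is the shape of the local form factors. Present precision is limited mainly by the data below $2.5\,\mathrm{GeV}^2$. If calculated form factors are found to violate Eq. (7), no charm loop and no shift of $C_7^{(\prime)}$ or $C_9^{(\prime)}$ can restore agreement.
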